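\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lm}[thm]{LEMMA}

\newcommand{\Z}{{\mathord{\mathbb Z}}}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}

\numberwithin{equation}{section}
\begin{document}

\title{\bf On the Hundertmark--Simon conjecture\\ and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}: We give a short, self-contained proof of the Lieb--Thirring
inequality for Jacobi matrices that was conjectured by Hundertmark and Simon and
proved by Laptev, Loss and Schimmer. The tools are the Cauchy--Schwarz inequality and
the maximum principle for harmonic functions. Off-diagonal entries smaller than one
cost nothing, because a shift with such weights is a contraction. A variant of the
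argument also improves the contribution of the entries larger than one.

\section{Introduction}

The purpose of this note is to simplify the proof of a theorem of Laptev, Loss and
Schimmer \cite{LLS}. Given bounded real sequences $\{a_n\}$ and $\{b_n\}$, let $J$ be
the Jacobi matrix acting on $\ell^2(\Z)$ by
$$
(Ju)_n=a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1}\ .
$$
Its eigenvalues in $(2,\infty)$ and in $(-\infty,-2)$, counted with multiplicity, are
written $E_j^+$ and $E_j^-$, and we put $(x)_\pm=\max\{\pm x,0\}$. Building on the work
of Hundertmark, Lieb and Thomas \cite{HLTh} in the continuum, Hundertmark and Simon
\cite{HS} showed for $a_n>0$ that the sum of all the numbers $((E_j^\pm)^2-4)^{1/2}$ is
at most $\sum_n|b_n|+4\sum_n|a_n-1|$. They conjectured that the entries $a_n<1$ can be
left out of this bound. This is the main result of \cite{LLS}, and we prove it in the
following form.

\begin{thm}\label{thm:main}
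If $\sum_n|b_n|$ and $\sum_n(|a_n|-1)_+$ are finite, then
\begin{equation}\label{main}
\sum_j\big((E_j^+)^2-4\big)^{1/2}+\sum_j\big((E_j^-)^2-4\big)^{1/2}
\le\sum_n|b_n|+4\sum_n(|a_n|-1)_+\ .
\end{equation}
\end{thm}

With the customary normalization $a_n\ge0$ this is the statement in \cite{LLS}, except
that the hypothesis $a_n\to1$ is not needed.

The proof in \cite{LLS} first passes to finitely supported perturbations and moves the
excess of the entries $a_n>1$ to the diagonal. The remaining off-diagonal part is
written as a convex combination of unitary conjugates of the free Jacobi matrix.
Operator convexity of the resolvent then bounds the Birman--Schwinger operator by an
average of free ones. Finally, the explicit free Green's function and the convexity of
Ky Fan's eigenvalue sums are used to show that these sums, taken for the average, are
monotone in the spectral parameter.

We keep the elementary step for $a_n>1$, and also the idea from \cite{HLTh} of adding
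one eigenvalue at a time. We do not need the approximation, the convex decomposition,
operator convexity, the free Green's function or Ky Fan's inequality, and the
eigenvalues of the Birman--Schwinger operator never appear. Instead we build an
orthonormal family of trial vectors for the Poisson kernel of a weighted shift.

A modification of this construction gives a stronger bound, which appears to be new.

\begin{thm}\label{thm:sharp}
Suppose, in addition to the hypotheses of Theorem \ref{thm:main}, that all $a_n>0$.
Then, for either sign,
\begin{equation}\label{sharp}
\sum_j\big((E_j^\pm)^2-4\big)^{1/2}\le\sum_n(b_n)_\pm+\sum_n(a_n-a_n^{-1})_+\ .
\end{equation}
\end{thm}

\medskip
\noindent
{\it Remark.}
Since $a-a^{-1}<2(a-1)$ for $a>1$, the bound \eqref{sharp} improves on \eqref{main}.
If $b_n\equiv0$, $a_0=a>1$ and all other $a_n$ equal one, then $J$ has the eigenvalues
$\pm(a+a^{-1})$, see \cite[Example 4.2]{HS}. In this example \eqref{sharp} is an
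equality for every $a>1$, whereas \eqref{main} becomes sharp only as $a\downarrow1$.

\medskip
We prove Theorem \ref{thm:main} first. The changes required for Theorem
\ref{thm:sharp} are given at the end and play no role in the main proof.

\section{The proof of the main theorem.}

\noindent
{\it The weighted shift:}
Let $\alpha_n$ be the point of $[-1,1]$ closest to $a_n$, and define
$$
(Su)_n=\alpha_nu_{n+1}\ ,\qquad (Du)_n=d_nu_n\ ,\qquad
d_n=(b_n)_++(|a_{n-1}|-1)_++(|a_n|-1)_+\ .
$$
Then $\|S\|\le1$. From $|a_n-\alpha_n|=(|a_n|-1)_+$ and
$2|u_nu_{n+1}|\le|u_n|^2+|u_{n+1}|^2$ we get, as in \cite{HS,LLS},
\begin{equation}\label{compare}
J\le S+S^*+D\ .
\end{equation}
For complex $z$ with $|z|<1$ set $L(z)=D^{1/2}R(z)D^{1/2}$, where
$$
R(z)=(1-zS)^{-1}+(1-\bar zS^*)^{-1}-1
=1+\sum_{m\ge1}\big(z^mS^m+\bar z^mS^{*m}\big)\ .
$$
If $f\in\ell^2(\Z)$ and $g=(1-zS)^{-1}f$, then $g-f=zSg$, and therefore
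\begin{equation}\label{poisson}
\langle f,R(z)f\rangle=2\Re\langle f,g\rangle-\|f\|^2=\|g\|^2-\|zSg\|^2
\ge(1-|z|^2)\|g\|^2\ .
\end{equation}
Thus $R(z)\ge0$. The series shows that $R(z)$ is harmonic in $z$ and that its diagonal
entries equal one. In particular,
\begin{equation}\label{trace}
L(z)\ge0\ ,\qquad \Tr L(z)=\sum_nd_n\ .
\end{equation}
The unitary operator $(U_\theta u)_n=\e^{\ii n\theta}u_n$ commutes with $D$ and
satisfies $U_\theta^*SU_\theta=\e^{\ii\theta}S$, so that
\begin{equation}\label{rotate}
L(\e^{\ii\theta}z)=U_\theta^*L(z)U_\theta\ .
\end{equation}
The trial vectors come from the next lemma.

\begin{lm}\label{lm:trial}
Let $E=\mu+\mu^{-1}$ with $0<\mu<1$, and let $u\ne0$ satisfy
$\langle u,Ju\rangle\ge E\|u\|^2$. Then $\phi=D^{1/2}u$ is not zero, and
$$
\langle\phi,L(\mu)\phi\rangle\ge(E^2-4)^{1/2}\,\|\phi\|^2\ .
$$
\end{lm}

\begin{proof}
Expanding the square and using $\|S^*u\|\le\|u\|$ and then \eqref{compare}, we find
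$$
\|(1-\mu S^*)u\|^2\le\mu\,\langle u,(E-S-S^*)u\rangle\le\mu\,\|\phi\|^2\ .
$$
Since $1-\mu S^*$ is invertible, $\phi\ne0$. With $g=(1-\mu S)^{-1}Du$, the
Cauchy--Schwarz inequality gives
$$
\|\phi\|^2=\langle u,Du\rangle=\langle(1-\mu S^*)u,g\rangle
\le\mu^{1/2}\,\|\phi\|\,\|g\|\ .
$$
Hence \eqref{poisson} with $f=Du$ yields
$\langle\phi,L(\mu)\phi\rangle\ge(1-\mu^2)\|g\|^2\ge(\mu^{-1}-\mu)\|\phi\|^2$,
and $\mu^{-1}-\mu=(E^2-4)^{1/2}$.
\end{proof}

\medskip
\noindent
{\it Adding the eigenvalues:}
Take any finitely many eigenvalues $E_1\ge\dots\ge E_N>2$ of $J$, with orthonormal
eigenvectors $\psi_1,\dots,\psi_N$. Write $E_j=\mu_j+\mu_j^{-1}$ with
$0<\mu_1\le\dots\le\mu_N<1$. We claim that for each $k\le N$ there is an orthonormal
family $\phi_1,\dots,\phi_k$, depending on $k$, such that
\begin{equation}\label{claim}
\sum_{j=1}^k(E_j^2-4)^{1/2}\le\sum_{j=1}^k\langle\phi_j,L(\mu_k)\phi_j\rangle\ .
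\end{equation}

For $k=1$ apply Lemma \ref{lm:trial} to $\psi_1$. Now suppose that
$\phi_1,\dots,\phi_{k-1}$ is such a family for $k-1$. The real function
$$
h(z)=\sum_{j=1}^{k-1}\langle\phi_j,L(z)\phi_j\rangle
$$
is harmonic in the unit disc. By the maximum principle on $|z|\le\mu_k$ and by
\eqref{rotate}, there is an angle $\theta$ for which
$$
\sum_{j=1}^{k-1}(E_j^2-4)^{1/2}\le h(\mu_{k-1})\le h(\e^{\ii\theta}\mu_k)
=\sum_{j=1}^{k-1}\langle U_\theta\phi_j,L(\mu_k)U_\theta\phi_j\rangle\ .
$$
The span of $\psi_1,\dots,\psi_k$ has dimension $k$, so it contains a vector $u\ne0$
such that $\phi=D^{1/2}u$ is orthogonal to the $k-1$ vectors $U_\theta\phi_j$. As
$\langle u,Ju\rangle\ge E_k\|u\|^2$, Lemma \ref{lm:trial} shows that the orthonormal
family
$$
U_\theta\phi_1,\ \dots,\ U_\theta\phi_{k-1},\ \phi/\|\phi\|
$$
satisfies \eqref{claim}. This proves the claim.

By \eqref{trace}, the right side of \eqref{claim} is at most $\sum_nd_n$. Since the
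finite collection of eigenvalues was arbitrary,
$$
\sum_j\big((E_j^+)^2-4\big)^{1/2}\le\sum_n(b_n)_++2\sum_n(|a_n|-1)_+\ .
$$
Adding the same inequality for $-J$, whose entries are $-a_n$ and $-b_n$, we obtain
Theorem \ref{thm:main}. \qed

\medskip
\noindent
{\it Remark.}
The operator $R(z)$ is the Poisson kernel of the contraction $S$, and \eqref{poisson}
is a classical computation from dilation theory, see \cite[Chapter I]{SNF}. For real
$\mu$, the matrix $L(\mu)$ is a closed form of the average that is constructed in
\cite{LLS}, and Lemma \ref{lm:trial} takes the place of both operator convexity and
the Birman--Schwinger principle. The induction is a trial vector version of the one in
\cite{HLTh,HS}. Conjugations such as $U_\theta$ were used by Hundertmark, Laptev and
Weidl \cite{HLW} and in \cite{LLS}, where they are averaged against a convolution
semigroup. Here the maximum principle selects a single one.

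\medskip
For the stronger bound we replace \eqref{compare} by an identity. It exhibits each
off-diagonal entry $a_n$ as a potential $a_n-a_n^{-1}$ at an extra site between $n$
and $n+1$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Multiplication by $(-1)^n$ conjugates $-J$ to the Jacobi matrix with entries $a_n$ and
$-b_n$, so it suffices to treat the upper sign. For $0<\mu<1$ put
$$
E=\mu+\mu^{-1}\ ,\quad \kappa=\mu^{-1}-\mu\ ,\quad
p_n=(a_n+\mu^{-1})^{1/2}\ ,\quad q_n=(a_n+\mu)^{1/2}\ .
$$
Define $r=r(\mu)$ by $r_{2n}=r_{2n+1}=q_n/p_n$. Each $r_m$ increases with $\mu$, and
$1-r_{2n}^2=\kappa/p_n^2$, so that $\sup_mr_m<1$. For $u\in\ell^2(\Z)$ let
$$
w_{2n}=u_n\ ,\quad w_{2n+1}=\frac{a_n(u_n+u_{n+1})}{p_nq_n}\ ,\qquad
c_{2n}=b_n\ ,\quad c_{2n+1}=a_n-a_n^{-1}\ .
$$
Because $p_n^2+q_n^2-c_{2n+1}=p_n^2q_n^2/a_n$, expanding the squares gives
\begin{align*}
|p_nw_{2n+1}-q_nu_n|^2&+|p_nu_{n+1}-q_nw_{2n+1}|^2-c_{2n+1}|w_{2n+1}|^2\\
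&=q_n^2|u_n|^2+p_n^2|u_{n+1}|^2-a_n|u_n+u_{n+1}|^2\\
&=\mu|u_n|^2+\mu^{-1}|u_{n+1}|^2-2a_n\Re(\bar u_nu_{n+1})\ .
\end{align*}
Subtracting $b_n|u_n|^2$ and summing over $n$, we arrive at
\begin{equation}\label{identity}
\langle u,(E-J)u\rangle
=\kappa\sum_m\frac{|w_{m+1}-r_mw_m|^2}{1-r_m^2}-\sum_mc_m|w_m|^2\ .
\end{equation}

From now on $D$ has the entries $d_m=(c_m)_+$. For $s\in[-1,1]^\Z$ let $M(s)$ be the
symmetric matrix with entries $(d_ld_m)^{1/2}s_l\cdots s_{m-1}$ for $l\le m$, an empty
product being one. In terms of the shift $(Tg)_m=r_mg_{m+1}$, which has $\|T\|<1$,
$$
M(r)=D^{1/2}\big((1-T)^{-1}+(1-T^*)^{-1}-1\big)D^{1/2}\ .
$$
As in \eqref{poisson}, for any $\phi\in\ell^2(\Z)$ and $g=(1-T)^{-1}D^{1/2}\phi$ we have
$$
\langle\phi,M(r)\phi\rangle=\|g\|^2-\|Tg\|^2=\sum_m(1-r_m^2)|g_{m+1}|^2\ .
$$
Thus $M(r)\ge0$, and its trace $\sum_md_m$ is the right side of \eqref{sharp}. It
remains to prove \eqref{claim} with $M(r(\mu_k))$ in place of $L(\mu_k)$. The same
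induction applies once we have substitutes for Lemma \ref{lm:trial} and for the choice
of $U_\theta$.

First, let $u\ne0$ satisfy $\langle u,Ju\rangle\ge E\|u\|^2$, and put $\phi=D^{1/2}w$,
which depends linearly on $u$. By \eqref{identity} and the invertibility of $1-T^*$,
$$
0<\kappa\sum_m\frac{|w_{m+1}-r_mw_m|^2}{1-r_m^2}\le\|\phi\|^2\ .
$$
The Cauchy--Schwarz inequality now gives
$$
\|\phi\|^2=\langle(1-T^*)w,g\rangle\le\sum_m|w_{m+1}-r_mw_m|\,|g_{m+1}|
\le\kappa^{-1/2}\,\|\phi\|\,\langle\phi,M(r)\phi\rangle^{1/2}\ ,
$$
so $\phi\ne0$ and $\langle\phi,M(r)\phi\rangle\ge\kappa\|\phi\|^2$, as required.

Second, the function $h(s)=\sum_{j<k}\langle\phi_j,M(s)\phi_j\rangle$ is real and
affine in each variable $s_m$. It is continuous under pointwise convergence in
$[-1,1]^\Z$, because $D^{1/2}\phi_j\in\ell^1(\Z)$. As in \cite{HLTh,HS}, we change one
variable at a time. Since $0<r_m(\mu_{k-1})\le r_m(\mu_k)$, each $s_m$ in turn can be
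moved from $r_m(\mu_{k-1})$ to $\varepsilon_mr_m(\mu_k)$, with a suitable sign
$\varepsilon_m$, without decreasing $h$. Choose signs $\sigma_m$ with
$\sigma_m\sigma_{m+1}=\varepsilon_m$, and let $U$ be multiplication by $\sigma_m$. In
the limit we get
$$
h(r(\mu_{k-1}))\le\sum_{j<k}\langle U\phi_j,M(r(\mu_k))U\phi_j\rangle\ ,
$$
so $U$ can serve as $U_\theta$ in the induction.
\end{proof}

\end{document}
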